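\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\e{{\rm e}}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\dist{{\rm dist}}
\def\ddt{\frac{\d}{\d t}}
\def\R{\mathbb{R}}
\def\HH{{\rm H}}
\def\H{{\mathcal H}}
\def\W{{\mathcal W}}
\def\BB{{\mathbb B}}
\def\AA{{\mathfrak A}}
\def\Q{{\mathcal Q}}
\def\L{{\mathcal L}}
\def\Eq{{\mathcal S}}
\def\Cr{{\mathcal C}}
\def\T{{\mathfrak T}}
\def\l{\langle}
\def\r{\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Inertial forms on time-dependent spaces]
{Inertial forms on time-dependent spaces.\\
Finite-dimensional reduction of wave equations with arbitrary damping}
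\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the longterm dynamics of the wave equation
$\eps(t)u_{tt}+\alpha u_t-\Delta u+f(u)=g$ to a finite system of ordinary
differential equations with Lipschitz right-hand side. No spectral gap and no
smallness of $\eps$ are required. The nonlinearity has at most cubic growth, and we assume
that either it is analytic or the equilibria are finitely many.
The dynamics on the time-dependent attractor is conjugate to that of the finite system
on an invariant family of compact sets, and every solution is tracked at any exponential
rate below $\alpha/(2\sup\eps)$. The reduced variables are exponential time averages
of finitely many Fourier modes. For constant $\eps$ the reduced system is autonomous.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

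\noindent
A dissipative partial differential equation is expected to behave, after a transient,
like a finite system of ordinary differential equations, called an \emph{inertial form}.
This expectation is a main motivation for the theory of attractors
(see e.g.\ \cite{BV,ROB,TEM,ZEL}). A basic test case is the damped wave equation
\begin{equation}
\label{MP}
\eps u_{tt}+\alpha u_t-\Delta u+f(u)=g,\qquad u_{|\partial\Omega}=0,
\end{equation}
in a smooth bounded domain $\Omega$ of dimension at most three.
For constant $\eps>0$ and $f$ of cubic growth its global attractor is a classical
object, and the quintic case is treated in \cite{KSZ}.
When $\eps=\eps(t)$ decreases to zero, Conti, Pata and Temam \cite{CPT},
developing the approach of \cite{DDT}, constructed an invariant attractor
$\{A_t\}_{t\in\R}$ in a family of energy spaces whose norms depend on time.
Its behavior as $t\to+\infty$ is studied in \cite{CP}.
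These results leave open whether the dynamics is governed by a well-posed finite system.

There are two established ways of looking for such a system.
The first is to construct an inertial manifold \cite{FST}. This needs large gaps in the spectrum
of the Laplacian or, for parabolic equations, special domains \cite{KLSZ,MPS}.
For \eqref{MP} one needs in addition that $\eps/\alpha^2$ be small \cite{CKZ,MSM}.
Indeed, all high modes of the linear equation decay at the same rate $\alpha/2\eps$, and
Mora and Sol\`a-Morales \cite{MSM} showed that, for small damping, the attractor of a
one-dimensional wave equation may lie in no finite-dimensional invariant $C^1$ manifold.
The second way is to project the attractor injectively onto a finite-dimensional space
\cite{EFNT,ROB}. The resulting vector field is only known to be H\"older continuous,
so that the reduced equations need not determine the motion.
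Criteria for a Lipschitz reduction of parabolic equations are due to Romanov \cite{ROM1,ROM2},
and they may fail \cite{EKZ}. As far as we know, no general Lipschitz reduction of
\eqref{MP} with arbitrary damping has been available, even for constant $\eps$ in one space dimension.

We obtain one by changing the reduced variables. Let $P_N$ be the projection onto the
first $N$ eigenfunctions of the Laplacian. In place of $P_Nu(t)$ we use the averages
$$m_j(t)=\int_{-\infty}^t\e^{-\theta_j(t-s)}P_Nu(s)\,\d s,\qquad j=1,\dots,N,$$
with distinct rates $\theta_j>0$. Assume, besides the usual growth and dissipation conditions,
that $f$ is analytic or that there are finitely many equilibria.
We prove that, for $N$ large, the state $\{u(t),u_t(t)\}$ on the attractor
is a Lipschitz function of $m(t)=(m_1(t),\dots,m_N(t))$, uniformly in $t\in\R$.
Hence the averages solve a closed Lipschitz system
$$m_j'+\theta_jm_j=\Psi(t,m),\qquad j=1,\dots,N,$$
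which reproduces the dynamics on the attractor exactly.
After finitely many decaying exponentials are added to the unknowns, the system also tracks
\emph{every} solution of \eqref{MP} in the energy norm, at any prescribed rate
$\mu<\alpha/(2\sup\eps)$. This threshold cannot be raised in general.
The precise statement is Theorem~\ref{MAIN}. It covers, for instance, the cubic
Klein--Gordon and the sine-Gordon equations for all $\Omega$, $\alpha$ and $g$.

The idea is as follows. It is known that the difference $w$ of two trajectories
on the attractor is controlled by a weighted norm of the past history of its low modes.
We need to replace this norm by finitely many integrals of $w$, in which cancellations may occur.
Now a trajectory is almost at rest except near a bounded number of transition times, and
for most $\theta$ the function $\e^{\theta s}w(s)$ can only peak near one of these times.
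So two different values of $\theta$ share the same peak. For the values in between,
$\e^{\theta s}w(s)$ is exponentially localized there, and cancellation is ruled out by the
injectivity of the Laplace transform.

\subsection*{Plan of the paper}
The first part is abstract. We define inertial forms in Section~\ref{sec-frame} and prove
the inequality for exponential averages in Section~\ref{sec-av}.
In Section~\ref{sec-trans} we discuss transition times and deduce a reduction theorem for
gradient semigroups. Section~\ref{sec-rem} contains comments and a comparison with earlier ideas.
The remaining sections are devoted to \eqref{MP}. There the inequality is used twice:
for differences of solutions, to close the system, and for the adjoint equation, to obtain the tracking.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Abstract Framework}
\label{sec-frame}

\noindent
Let $X_t$, $t\in\R$, be real Hilbert spaces, and let $U(t,\tau):X_\tau\to X_t$, $t\geq\tau$,
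be a process, that is, $U(\tau,\tau)=I$ and $U(t,s)U(s,\tau)=U(t,\tau)$.

\subsection*{Notation}
We write $\BB_t(R)$ for the closed ball of $X_t$ of radius $R$ about zero.
The letters $c,C$ stand for positive constants and $\Q$ for a positive increasing function.
They may change from line to line.

\medskip
Following \cite{CPT}, a uniformly bounded family of sets $K_t\subset X_t$ is \emph{pullback attracting}
if, for all $t$ and $R$, the Hausdorff semidistance from $U(t,\tau)\BB_\tau(R)$ to $K_t$ vanishes as
$\tau\to-\infty$. If there is such a family of compact sets, then there is a smallest one,
the \emph{time-dependent attractor} $\AA=\{A_t\}_{t\in\R}$. If moreover the maps $U(t,\tau)$ are continuous,
then $U(t,\tau)A_\tau=A_t$ (see \cite[Theorems 4.2 and 5.6]{CPT}). In this case,
invariance and attraction give
\begin{equation}
\label{kernel}
A_t=\Big\{z(t):\ z\text{ is a complete trajectory with }\sup_{s\in\R}\|z(s)\|_{X_s}<\infty\Big\}.
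\end{equation}

By a \emph{Lipschitz model} we mean a system
\begin{equation}
\label{ODE}
y'+\Theta y=G(t,y),\qquad y\in\R^d,
\end{equation}
together with maps $\Phi_t:\R^d\to X_t$. Here $\Theta$ is a diagonal matrix with positive diagonal entries,
$G$ is continuous, and both $G(t,\cdot)$ and $\Phi_t$ are bounded and globally Lipschitz,
\emph{uniformly in} $t\in\R$. We call $V(t,\tau)$ the solution operator of \eqref{ODE}.
The model is \emph{autonomous} if $G$ and $\Phi_t$ do not depend on $t$.

\begin{definition}
\label{d-IF}
A Lipschitz model is an \emph{inertial form of rate} $\mu>0$ if the following hold.
\begin{itemize}
\item[(i)] There are uniformly bounded compact sets $Y_t\subset\R^d$, with $V(t,\tau)Y_\tau=Y_t$,
such that $\Phi_t$ is a homeomorphism of $Y_t$ onto $A_t$ and
$$U(t,\tau)\Phi_\tau(y)=\Phi_t(V(t,\tau)y),\quad\forall y\in Y_\tau,\ \forall t\geq\tau.$$
\item[(ii)] For all $\tau\in\R$, $R>0$ and $z\in\BB_\tau(R)$ there is $y\in\R^d$, with $|y|\leq\Q(R)$, such that
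$$\|U(t,\tau)z-\Phi_t(V(t,\tau)y)\|_{X_t}\leq\Q(R)\e^{-\mu(t-\tau)},\quad\forall t\geq\tau.$$
\end{itemize}
\end{definition}

Lipschitz models will be produced by the next lemma.

\begin{lemma}
\label{l-ext}
Let $\Theta$ be as above and let $E_0$ be a subspace of $\R^d$. Let $\mathfrak F$ be a set of triples of curves
$(z,y,r)$, each defined on $\R$ or on a half-line $[\tau,\infty)$, with $z(t)\in X_t$, $r(t)\in E_0$
and $y'+\Theta y=r$. Assume that, for a single constant $C$,
\begin{align}
\label{ext1}
&\|z(t)\|_{X_t}+|y(t)|+|r(t)|\leq C,\\
\label{ext2}
&|r(t)-r(s)|\leq C|t-s|^{1/2},\\
\label{ext3}
&\|z(t)-\tilde z(t)\|_{X_t}+|r(t)-\tilde r(t)|\leq C|y(t)-\tilde y(t)|,
\end{align}
the latter for any two triples defined at $t$. Then there is a Lipschitz model, with $G$ taking values in $E_0$,
such that
$$r(t)=G(t,y(t))\quad\text{and}\quad z(t)=\Phi_t(y(t))$$
for every triple. If $X_t$ does not depend on $t$ and $\mathfrak F$ is invariant under time translations,
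the model can be taken autonomous and \eqref{ext2} is not needed.
\end{lemma}

\begin{proof}
For fixed $t$, the map $y(t)\mapsto z(t)$ is well defined and Lipschitz by \eqref{ext3}.
We extend it to $\R^d$ by Kirszbraun's theorem and compose with the projection onto $\BB_t(C)$.
This gives $\Phi_t$. Next, let two triples be defined at $s$ and at $t\geq s$, respectively.
The first one is also defined at $t$, and $|y(t)-y(s)|\leq C|t-s|^{1/2}$ because $y$ and $y'$ are bounded. Hence
$$|r(s)-\tilde r(t)|\leq C|t-s|^{1/2}+C|y(t)-\tilde y(t)|
\leq C\big(|t-s|^{1/2}+|y(s)-\tilde y(t)|\big).$$
Thus $(t,y(t))\mapsto r(t)$ is Lipschitz for the metric $|t-s|^{1/2}+|y-\tilde y|$.
We extend its coordinates in a basis of $E_0$ by McShane's theorem and truncate them, obtaining $G$.
In the translation invariant case, any two triples can be shifted to time zero.
It is then enough to extend the maps $y(0)\mapsto z(0)$ and $y(0)\mapsto r(0)$.
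\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exponential Averages}
\label{sec-av}

\noindent
Let $H$ be a separable Hilbert space, and let $P_N$ be the projection onto the span of the first $N$ vectors of an
orthonormal basis. We set $\W=L^2(-1,0;H)$. Functions $w:(-\infty,0)\to H$ are extended by zero to $\R$.
For an integer $i$ we denote by $w^{[i]}\in\W$ the restriction of $w(i+\cdot)$ to $(-1,0)$, and we put
$$[w]_\theta=\sup_{i\leq0}\,\e^{\theta i}\|w^{[i]}\|_\W.$$
This quantity is nonincreasing in $\theta$.

\begin{definition}
\label{d-tame}
Let $0<a<b$. A set of pairs $(w,\varrho)$, with $[w]_0<\infty$ and $\varrho\geq0$, is \emph{tame} on $(a,b)$
if it has the following two properties.
\begin{itemize}
\item[(T1)] There are a compact linear operator $\Pi$ on $\W$ and a constant $C$ such that, for every pair and every
$\theta\in(a,b)$,
$$[w]_\theta\leq C\Big(\sup_{i\leq0}\,\e^{\theta i}\|\Pi w^{[i]}\|_\W+\varrho\Big).$$
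\item[(T2)] Let $(w_k,\varrho_k)$ be any sequence of pairs with $w_k\neq0$ and $\varrho_k/[w_k]_b\to0$.
After passing to a subsequence, there are finitely many real sequences $t_k^1,\dots,t_k^K$ and a countable set
$\Sigma$ such that
$$\frac{\e^{\theta i_k}w_k^{[i_k]}}{[w_k]_\theta}\rightharpoonup0\quad\text{weakly in }\W$$
whenever $\theta\in(a,b)\setminus\Sigma$ and the integers $i_k\leq0$ satisfy $\min_l|i_k-t_k^l|\to\infty$.
\end{itemize}
\end{definition}

In the applications $w$ solves a linear equation and $\varrho$ measures the source term.
We fix a measurable weight $\chi:(0,\infty)\to(0,1]$, equal to $1$ on $[1,\infty)$, extend it by zero, and define
$$\widehat w(\theta)=\int_{-\infty}^0\chi(-s)\e^{\theta s}w(s)\,\d s.$$
The \emph{$N$-grid} of $(a,b)$ consists of the points $a+j(b-a)/(N+1)$, $j=1,\dots,N$.

\begin{theorem}
\label{KEY}
For every set tame on $(a,b)$ there are $N_0$ and $C$ such that, for all $N\geq N_0$ and all its pairs,
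$$[w]_b\leq C\Big(\varrho+\sum_{j=1}^N\|P_N\widehat w(\theta_j)\|_H\Big),$$
where $\theta_1,\dots,\theta_N$ is the $N$-grid of $(a,b)$.
\end{theorem}

\begin{proof}
If not, there are $N_k\to\infty$ and pairs with $w_k\neq0$ such that
\begin{equation}
\label{contra}
\varrho_k+\|P_{N_k}\widehat w_k(\theta)\|_H\leq\frac1k[w_k]_b
\quad\text{for all $\theta$ in the $N_k$-grid.}
\end{equation}
We pass to the subsequence given by (T2) and choose $K+1$ distinct numbers in $(a,b)\setminus\Sigma$.
Let $\theta$ be one of them. Since $[w_k]_b\leq[w_k]_\theta$, property (T1) provides, for large $k$, integers
$i_k(\theta)\leq0$ with
\begin{equation}
\label{peak}
\|\Pi w_k^{[i_k(\theta)]}\|_\W\geq c\,M_k(\theta),\qquad
\text{where}\quad M_k(\theta)=\e^{-\theta i_k(\theta)}[w_k]_\theta.
\end{equation}
As $\Pi$ is compact, no subsequence of $w_k^{[i_k(\theta)]}/M_k(\theta)$ converges weakly to zero.
By (T2), the sequence $\min_l|i_k(\theta)-t_k^l|$ is bounded.
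Along a further subsequence, two of the $K+1$ numbers, say $\theta_-<\theta_+$, must then correspond to the same $l$.
Hence $i_k(\theta_+)-i_k(\theta_-)$ is bounded.

Write $i_k=i_k(\theta_+)$ and $M_k=M_k(\theta_+)$. From \eqref{peak},
$$M_k(\theta_-)\leq C\|w_k^{[i_k(\theta_-)]}\|_\W
\leq C\e^{-\theta_+i_k(\theta_-)}[w_k]_{\theta_+}\leq CM_k.$$
Therefore the functions $W_k=w_k(i_k+\cdot)/M_k$ satisfy
\begin{equation}
\label{twoside}
\|W_k^{[i]}\|_\W\leq C\min\big\{\e^{-\theta_-i},\e^{-\theta_+i}\big\},\quad\forall i\in\mathbb Z.
\end{equation}
Up to a subsequence, $W_k\rightharpoonup W$ in $L^2_{\rm loc}(\R;H)$, and $W^{[0]}\neq0$ by \eqref{peak}.
We may also assume that $i_k$ is constant or tends to $-\infty$. Then, on every bounded interval,
$\chi(-i_k-s)$ eventually coincides with a fixed function $\chi_\infty(s)$, which is positive on $(-1,0)$.
In particular, $\chi_\infty W\neq0$.

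Let now $\theta\in(\theta_-,\theta_+)$, and pick $\vartheta_k\to\theta$ with $\vartheta_k$ in the $N_k$-grid.
By \eqref{contra} and $i_k\leq0$, for large $k$ we have
$$\Big\|P_{N_k}\int_\R\chi(-i_k-s)\e^{\vartheta_ks}W_k(s)\,\d s\Big\|_H
\leq\frac{\e^{-\vartheta_ki_k}[w_k]_b}{kM_k}
\leq\frac{\e^{(\theta_+-\vartheta_k)i_k}}{k}\leq\frac1k.$$
The tails of these integrals are uniformly small by \eqref{twoside}. Testing against each basis vector, we get in the limit
$$\int_\R\e^{\theta s}\chi_\infty(s)W(s)\,\d s=0,\quad\forall\theta\in(\theta_-,\theta_+).$$
By \eqref{twoside} again, the left-hand side is holomorphic in the strip $\theta_-<{\rm Re}\,\theta<\theta_+$.
So it vanishes on a vertical line, and the injectivity of the Fourier transform yields $\chi_\infty W=0$,
a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transition Times}
\label{sec-trans}

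\noindent
Property (T2) will come from the following feature of gradient systems.

\begin{definition}
\label{d-trans}
A family of curves from $\R$ into a compact metric space has \emph{finitely many transitions}
if there are $K\in\mathbb N$ and a function $T(\delta)$ with this property: to each curve one can assign
at most $K$ \emph{transition times} so that, for every $\delta>0$, its oscillation is at most $\delta$
on any interval at distance greater than $T(\delta)$ from those times.
\end{definition}

The property is preserved if we add to the family all time translations and reflections of its curves,
or if we take the product of finitely many families.

\begin{lemma}
\label{l-seq}
Let $\gamma_k$ be a sequence in such a family. After passing to a subsequence, there are real sequences
$t_k^1,\dots,t_k^K$ and a finite set $Z_0$ such that, if $\min_l|i_k-t_k^l|\to\infty$, then every subsequence of
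$\gamma_k(i_k+\cdot)$ has a further subsequence converging locally uniformly to a constant in $Z_0$.
\end{lemma}

\begin{proof}
Adding times if necessary, let $t_k^1\leq\dots\leq t_k^K$ be the transition times of $\gamma_k$.
They divide $\R$ into $K+1$ gaps. We may assume that the length of each gap is bounded or tends to infinity
(the two unbounded gaps being of the second kind). In each gap of the second kind we choose $s_k$
whose distance from the endpoints diverges, and we may assume that $\gamma_k(s_k)$ converges.
Let $Z_0$ be the set of these limits. Along a subsequence, $i_k$ lies in a fixed gap, necessarily of the second kind.
For any $S>0$, the oscillation of $\gamma_k$ on the smallest interval containing $s_k$ and $[i_k-S,i_k+S]$ then tends to zero.
\end{proof}

Transition times are located by means of a Lyapunov function.

\begin{lemma}
\label{l-mono}
Let $\Cr\subset\R$ be finite and nonempty, and let $\Lambda$ be continuous and nonincreasing on $I=\R$ or $I=[\tau,\infty)$.
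Assume that, for each $\delta>0$, the set
$$B_\delta=\{t\in I:\ \dist(\Lambda(t),\Cr)\geq\delta\}$$
has measure at most $T_\delta<\infty$. Then one can select at most $\#\Cr$ times with the following property.
If $\delta$ is less than half the minimal spacing of $\Cr$, and the interval $J\subset I$ is at distance greater than $T_\delta$
from the selected times, then $\Lambda$ stays on $J$ within $\delta$ of a single point of $\Cr$.
\end{lemma}

\begin{proof}
We select $\tau$, if $I$ is a half-line, and one time in each nonempty level set of $\Lambda$ at the midpoint of
two consecutive points of $\Cr$. These level sets are intervals contained in $B_\delta$.
Given $t\in B_\delta$, move backward in time if $\Lambda(t)$ is above the nearest point of $\Cr$, and forward otherwise.
We remain in $B_\delta$ until we reach $\tau$ or a midpoint, and this must happen since $B_\delta$ has finite measure.
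So every component of $B_\delta$ contains a selected time. It follows that $J\cap B_\delta=\emptyset$,
and we conclude by continuity.
\end{proof}

We can now reduce a general class of gradient semigroups. Neither self-adjointness nor smoothing is involved,
and by a change of the time unit the time $1$ below can be replaced by any positive time.

\begin{theorem}
\label{t-semi}
Let $S(t)$ be a jointly continuous semigroup on a separable Hilbert space $H$, with a compact global attractor $\mathcal A$.
Let $S(t)$ be injective and Lipschitz on $\mathcal A$, uniformly for $t\in[0,1]$. Assume that, for some $\omega>0$:
\begin{itemize}
\item[(a)] there are finitely many equilibria, and a continuous function $\Lambda$ on $\mathcal A$ which is nonincreasing
along forward trajectories and constant only along stationary ones;
\item[(b)] for some compact linear operator $\Pi$ on $\W$, the difference $w$ of any two complete trajectories in $\mathcal A$ satisfies
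$\|w(0)\|_H\leq\e^{-\omega}\|w(-1)\|_H+\|\Pi w^{[0]}\|_\W$;
\item[(c)] $S(1)$ is $C^1$ near each equilibrium, and its derivative at the equilibrium has essential spectral radius at most $\e^{-\omega}$.
\end{itemize}
Then there is an autonomous Lipschitz model satisfying {\rm (i)} of Definition~\ref{d-IF}, with $A_t=\mathcal A$.
\end{theorem}

\begin{proof}
By compactness and (a), for each $\delta>0$ there are $T,c>0$ such that $\Lambda(S(T)x)\leq\Lambda(x)-c$
whenever $x\in\mathcal A$ is at distance at least $\delta$ from the equilibria.
The total time a complete trajectory spends at such points is thus uniformly bounded.
Hence Lemma~\ref{l-mono} applies, with $\Cr$ the set of values of $\Lambda$ at the equilibria.
If $t$ is far enough from the selected times, $\Lambda$ drops by less than $c$ on $[t,t+T]$, so that the trajectory is within
$\delta$ of an equilibrium at time $t$. For small $\delta$ this equilibrium cannot change along an interval.
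Therefore the complete trajectories in $\mathcal A$ have finitely many transitions.

Fix $0<a<b<\omega$. We claim that the pairs $(w,0)$, with $w$ as in (b) restricted to negative times, form a tame set.
Iterating (b), we find
\begin{equation}
\label{semi}
\sup_{i\leq0}\,\e^{\theta i}\|w(i)\|_H\leq C\sup_{i\leq0}\,\e^{\theta i}\|\Pi w^{[i]}\|_\W\leq C[w]_\theta,
\qquad\theta\in[a,b].
\end{equation}
Since $\|w^{[i]}\|_\W\leq C\|w(i-1)\|_H$, this gives (T1).
For (T2), we apply Lemma~\ref{l-seq} to the pairs of trajectories and add $0$ to the times $t_k^l$.
Let $\Sigma$ be the set of $\theta<\omega$ such that one of the derivatives in (c) has a spectral value of modulus $\e^{-\theta}$.
This set is countable. For $\theta$ and $i_k$ as in (T2), the vectors
$$x_k(i)=\e^{\theta(i_k+i)}w_k(i_k+i)/[w_k]_\theta,\qquad i\leq-i_k,$$
are uniformly bounded by \eqref{semi}, and $-i_k\to\infty$. It suffices to show that $x_k(-1)\to0$.
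Along subsequences, the two trajectories shifted by $i_k$ converge locally uniformly to equilibria.
If these are distinct, then $\|x_k(i)\|_H/\|x_k(-1)\|_H\to\e^{\theta(i+1)}$ for each $i$, which forces $x_k(-1)\to0$.
If they coincide, then
$$x_k(i+1)=\e^\theta Mx_k(i)+o(1)$$
for each $i$, where $M$ is the derivative in (c). The operator $\e^\theta M$ has no spectrum on the unit circle.
We iterate $n$ times, forward on its stable subspace and backward on its unstable one. This gives
$\limsup_k\|x_k(-1)\|_H\leq C\e^{-cn}$ for all $n$, and the claim is proved.

For a complete trajectory $z$ in $\mathcal A$, set $y_j(t)=\int_{-\infty}^t\e^{-\theta_j(t-s)}P_Nz(s)\,\d s$, so that
$y_j'+\theta_jy_j=P_Nz$. Theorem~\ref{KEY} with $\chi=1$ and \eqref{semi} give \eqref{ext3}, and Lemma~\ref{l-ext} provides the model.
Finally, $S(t)$ is a homeomorphism of $\mathcal A$. So $z(0)\mapsto y(0)$ is a well-defined continuous map,
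whose inverse is the restriction of $\Phi$ to its range.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further Remarks}
\label{sec-rem}

\subsection*{I}
Definition~\ref{d-IF} retains three consequences of the existence of an inertial manifold: a well-posed finite system,
a Lipschitz reconstruction of the state, and exponential tracking. It does not ask that $\Phi_t(\R^d)$ be an invariant manifold,
and the inverse of $\Phi_t$ on $A_t$ is only required to be continuous. For this reason there is no conflict with \cite{MSM}.
The system \eqref{ODE} may also have complete bounded solutions outside the sets $Y_t$.

\subsection*{II}
Recovering a state from exponential averages of an observation is the principle of the observers of Kazantzis and Kravaris \cite{KK}.
For systems that are already finite-dimensional, injectivity and Lipschitz inversion are studied in \cite{AND,AP}.
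For dissipative PDEs, the past of the solution enters the inertial manifolds with delay of \cite{DT} and the determining
forms of \cite{FJKT}, whose state spaces remain infinite-dimensional.
Property (T1) is a version of the quasi-stability estimates of Chueshov and Lasiecka \cite{CL}.
The splitting of a trajectory of a gradient system into finitely many passages between equilibria
is used by Babin and Vishik \cite{BV}, who approximate solutions by finite-dimensional trajectories with jumps.

\subsection*{III}
Theorem~\ref{KEY} is proved by compactness. We therefore obtain no explicit bound on the dimension of the reduced system.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wave Equations with Arbitrary Damping}
\label{sec-wave}

\noindent
Let $\Omega$ be a smooth bounded domain of dimension at most three, and let $A=-\Delta$ with domain
$H^2(\Omega)\cap H_0^1(\Omega)$. Given $\alpha>0$ and $g\in L^2(\Omega)$, we study
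\begin{equation}
\label{EQ}
\eps u_{tt}+\alpha u_t+Au+f(u)=g.
\end{equation}
We denote by $\Eq$ the set of equilibria, that is, of solutions $\phi\in H_0^1(\Omega)$ to $A\phi+f(\phi)=g$.

\subsection{Conditions on $\boldsymbol\eps$}
The function $\eps\in C^1(\R)$ is positive and nonincreasing, with $\eps$ and $\eps'$ bounded. We set
$$\eps_*=\sup_{t\in\R}\eps(t).$$
Both the constants and the coefficients vanishing at $+\infty$ considered in \cite{CPT} are allowed.

\subsection{Conditions on $\boldsymbol f$}
As in \cite{CPT}, we take $f\in C^2(\R)$ with $f(0)=0$ and
\begin{equation}
\label{fcond}
|f''(s)|\leq C(1+|s|),\qquad\liminf_{|s|\to\infty}\frac{f(s)}s>-\lambda_1,
\end{equation}
where $\lambda_1$ is the first eigenvalue of $A$. The equilibria then belong to $H^2(\Omega)\subset C(\overline\Omega)$.
In addition, we assume \emph{one} of the following.
\begin{itemize}
\item[(A)] $f$ is real analytic on an open interval containing $\phi(\overline\Omega)$ for every $\phi\in\Eq$.
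\item[(F)] The set $\Eq$ is finite.
\end{itemize}
An analytic $f$ satisfies (A) for every $g$, and continua of equilibria are allowed.
For any $f$ as in \eqref{fcond}, condition (F) holds for an open dense set of $g\in L^2(\Omega)$,
by the Sard--Smale theorem (see \cite{BV}). Hyperbolicity is not assumed in either case.

\medskip
From now on we fix numbers
\begin{equation}
\label{rates}
0<\mu<\mu_1<\mu_2<\omega<\frac{\alpha}{2\eps_*}.
\end{equation}
Constants may depend on them and on the data of \eqref{EQ}, but never on the initial or the final time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{The functional setting}
Let $\l\cdot,\cdot\r$ and $\|\cdot\|$ be the inner product and the norm of $\HH=L^2(\Omega)$.
Let $\HH_\sigma$ be the scale of spaces with norms $\|u\|_\sigma=\|A^{\sigma/2}u\|$.
The phase space is $\H_t=\HH_1\times\HH$, with
$$\|\{u,v\}\|_{\H_t}^2=\|u\|_1^2+\eps(t)\|v\|^2.$$
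Section~\ref{sec-av} will be applied with $H=\HH$ and a basis of eigenfunctions of $A$.

Since $f:\HH_1\to\HH$ is Lipschitz on bounded sets, \eqref{EQ} is locally well posed in both time directions,
also in the presence of a source term in $L^2_{\rm loc}(\R;\HH)$. By Lemma~\ref{l-lyap} below, it generates
a process of continuous maps $U(t,\tau):\H_\tau\to\H_t$ (cf.\ \cite[Theorem 9.1]{CPT}).
The energy identities we use hold for these solutions by the usual regularization argument \cite{TEM}.

Setting $F(s)=\int_0^sf$, we introduce the functional
$$E(u)=\frac12\|u\|_1^2+\l F(u),1\r-\l g,u\r,\qquad E'(u)=Au+f(u)-g.$$
By \eqref{fcond}, $E$ is of class $C^2$ on $\HH_1$, it satisfies $E(u)\geq c\|u\|_1^2-C$, and $\Eq$ is nonempty and bounded in $\HH_1$.
We call $\Cr=E(\Eq)$ the set of critical values.

\subsection{Technical lemmas}
Both results below are well known in essence. The second is the \mbox{\char32L}ojasiewicz--Simon inequality \cite{HJ,SIM},
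which we prove in the form needed here.

\begin{lemma}
\label{l-PS}
If $u_k$ is bounded in $\HH_1$ and $\|E'(u_k)\|_{-1}\to0$, then a subsequence converges in $\HH_1$ to an equilibrium.
In particular, $\Eq$ is compact.
\end{lemma}

\begin{proof}
We have $u_k=A^{-1}(E'(u_k)+g-f(u_k))$, and $f(u_k)$ is bounded in $\HH\Subset\HH_{-1}$.
\end{proof}

\begin{lemma}
\label{l-LS}
Under {\rm (A)}, the set $\Cr$ is finite. Moreover, for every $R$ there are $\nu\in(0,1/2]$ and $C$ such that
$$\dist(E(u),\Cr)^{1-\nu}\leq C\|E'(u)\|_{-1}\quad\text{whenever }\|u\|_1\leq R.$$
\end{lemma}

\begin{proof}
Let $\phi\in\Eq$. For $P=P_n$ with $n$ large, and all $u$ in a small $\HH_1$-ball about $\phi$,
$$\l E''(u)v,v\r\geq\frac14\|v\|_1^2,\quad\forall v\in(I-P)\HH_1.$$
Since $\HH_2\subset C(\overline\Omega)$, the maps $E:\HH_2\to\R$ and $E':\HH_2\to\HH$ are analytic near $\phi$.
Besides, $(I-P)E''(\phi)$ is an isomorphism of $(I-P)\HH_2$ onto $(I-P)\HH$. The implicit function theorem gives an analytic map
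$p\mapsto\psi(p)\in\HH_2$, defined near $P\phi$ in $P\HH$, with
$$P\psi(p)=p,\qquad(I-P)E'(\psi(p))=0,\qquad\psi(P\phi)=\phi.$$
The function $\Gamma=E\circ\psi$ is analytic, with gradient $E'(\psi(p))$.
For $u$ close to $\phi$ in $\HH_1$, put $p=Pu$ and $v=u-\psi(p)$. Then
$$\frac14\|v\|_1^2\leq\l E'(u)-E'(\psi(p)),v\r=\l E'(u),v\r,$$
whence $\|v\|_1\leq4\|E'(u)\|_{-1}$. It follows that
$$|E(u)-\Gamma(p)|\leq C\|E'(u)\|_{-1}^2\quad\text{and}\quad\|\nabla\Gamma(p)\|\leq C\|E'(u)\|_{-1}.$$
The classical gradient inequality for the analytic function $\Gamma$ now yields
$|E(u)-E(\phi)|^{1-\nu}\leq C\|E'(u)\|_{-1}$ near $\phi$, for some $\nu\in(0,1/2]$.
Thus $E$ is locally constant on the compact set $\Eq$, and $\Cr$ is finite.
We cover $\Eq$ by finitely many such neighborhoods and take the smallest $\nu$.
On the rest of the ball, $\|E'(u)\|_{-1}$ is bounded away from zero by Lemma~\ref{l-PS}.
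\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Transitions of the Solutions}

\noindent
We shall also need the forced equation
\begin{equation}
\label{FEQ}
\eps u_{tt}+\alpha u_t+E'(u)=h,\qquad\|h(t)\|\leq\eta(t),\quad t\geq\tau,
\end{equation}
where $h$ is continuous with values in $\HH$, and either $\eta(t)=\e^{-\mu(t-\tau)}$ or $\eta=0$. We write $z=\{u,u_t\}$ and
$$D=\|u_t\|+\|E'(u)\|_{-1}+\eta.$$
The Lyapunov function in the next lemma is of the type used in \cite{CJ,HJ}.

\begin{lemma}
\label{l-lyap}
Let $u$ solve \eqref{FEQ} with $z(\tau)\in\BB_\tau(R)$. Then $\|z(t)\|_{\H_t}\leq\Q(R)$ for all $t\geq\tau$.
For suitable positive $c_1,c_2,c,C$ depending only on $R$, the function
$$\Lambda=\frac\eps2\|u_t\|^2+E(u)+c_1\eps\l A^{-1}E'(u),u_t\r+c_2\eta^2$$
satisfies
\begin{equation}
\label{lyap}
\Lambda'\leq-cD^2,\qquad|\Lambda-E(u)|\leq C\min\{1,D^2\}.
\end{equation}
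Consequently, $\int_\tau^\infty D^2\,\d t\leq\Q(R)$. Moreover, for each $\delta>0$ there is $T=T(R,\delta)$ such that
$z(t)$ is within $\delta$ of $\Eq\times\{0\}$ in $\H_t$ for some $t\in[\tau,\tau+T]$.
\end{lemma}

\begin{proof}
Since $\eps'\leq0$, multiplication by $u_t$ gives
$$\ddt\Big(\frac\eps2\|u_t\|^2+E(u)\Big)\leq-\frac\alpha2\|u_t\|^2+\frac{\eta^2}{2\alpha},$$
and the first bound follows. Next,
\begin{align*}
\ddt\,\eps\l A^{-1}E'(u),u_t\r
&=\eps\|u_t\|^2+\eps\l f'(u)u_t,A^{-1}u_t\r-\|E'(u)\|_{-1}^2\\
&\quad+\l A^{-1}E'(u),(\eps'-\alpha)u_t+h\r\\
&\leq-\frac12\|E'(u)\|_{-1}^2+C\|u_t\|^2+C\eta^2,
\end{align*}
because $f'(u)$ is bounded in $L^3(\Omega)$. Taking $c_1$ small and $c_2$ large, we obtain the first inequality in \eqref{lyap}.
The second holds since $\eps\|u_t\|^2$ and $\|E'(u)\|_{-1}$ are bounded.
In particular $\Lambda$ is bounded, which gives the integral estimate.
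Thus $D^2\leq\Q(R)/T$ somewhere in $[\tau,\tau+T]$, and Lemma~\ref{l-PS} yields the last claim.
\end{proof}

Let $\T$ be the set of all functions $u:\R\to\HH_1$ of one of the following two kinds:
\begin{itemize}
\item[$\bullet$] complete solutions of \eqref{EQ} with $\sup_t\|z(t)\|_{\H_t}<\infty$;
\item[$\bullet$] solutions of \eqref{FEQ}, for some $\tau$ and $h$, with $z(\tau)$ within distance $1$ of
$\Eq\times\{0\}$ in $\H_\tau$, extended by $u(t)=u(\tau)$ for $t<\tau$.
\end{itemize}
By Lemma~\ref{l-lyap}, a solution of the first kind is within distance $1$ of $\Eq\times\{0\}$ at arbitrarily negative times.
Hence the lemma applies to both kinds with uniform constants, and there is $R_0$ such that
\begin{equation}
\label{R0}
\sup_{t\in\R}\|z(t)\|_{\H_t}^2+\int_\R\|u_t\|^2\,\d t\leq R_0^2,\quad\forall u\in\T.
\end{equation}
We regard the elements of $\T$ as curves in the ball $\|u\|_1\leq R_0$, which is compact for the metric of $\HH$.

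\begin{proposition}
\label{p-trans}
The family $\T$ has finitely many transitions.
\end{proposition}

\begin{proof}
Under either (A) or (F), the set $\Cr$ is finite. Let $u\in\T$, and let $I=\R$ or $I=[\tau,\infty)$ according to its kind.
By Lemma~\ref{l-PS} and \eqref{lyap}, the inequality $\dist(\Lambda(t),\Cr)\geq\delta$ implies $D(t)\geq c_\delta>0$,
with $c_\delta$ independent of $u$. Since $\int_ID^2\,\d t\leq C$, Lemma~\ref{l-mono} applies with $T_\delta$ independent of $u$.
We take the times selected there as transition times. For the second kind they include $\tau$, and $u$ is constant before $\tau$.

Let $\delta$ be small, and let $J\subset I$ be an interval at distance greater than $T_\delta+1$ from the transition times.
On $J_1=J+[0,1]$, the function $\Lambda$ stays within $\delta$ of one value $E_*\in\Cr$.

If (A) holds, Lemma~\ref{l-LS} and \eqref{lyap} give $|\Lambda-E_*|^{1-\nu}\leq CD$ on $J$. Therefore
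$$D\leq-C|\Lambda-E_*|^{\nu-1}\Lambda'\quad\text{where }\Lambda\neq E_*,$$
whereas $D=0$ almost everywhere on $\{\Lambda=E_*\}$. Integrating, we obtain $\int_J\|u_t\|\,\d t\leq C\delta^\nu$.

If (F) holds, we use $\int_{J_1}D^2\,\d t\leq C\delta$. For each $t\in J$ there is $s\in[t,t+1]$ with
$D(s)+\|u(t)-u(s)\|\leq C\delta^{1/2}$. By Lemma~\ref{l-PS}, the connected set $u(J)$ lies in an $\HH$-neighborhood of
the finite set $\Eq$ whose radius vanishes with $\delta$.

In both cases the oscillation of $u$ on $J$ tends to zero with $\delta$, uniformly in $u$ and $J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Equation for Differences}

\noindent
Given $u,\tilde u\in\T$, we set
\begin{equation}
\label{LL}
q=\int_0^1f'(\lambda u+(1-\lambda)\tilde u)\,\d\lambda,\qquad
\L w=\eps w_{tt}+\alpha w_t+Aw+qw.
\end{equation}
All constants in this section are independent of $u$ and $\tilde u$. From \eqref{fcond} and \eqref{R0},
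\begin{equation}
\label{qq}
\sup_{t\in\R}\|q(t)\|_{L^3}+\int_\R\|q_t\|_{L^{3/2}}^2\,\d t\leq C.
\end{equation}
For a solution $w$ of a linear equation, we abbreviate $\|\{w(t),w_t(t)\}\|_{\H_t}$ to $\|w\|_{\H_t}$.

\subsection{The shifted equation}

\begin{lemma}
\label{l-green}
There is $\kappa>0$ such that the solutions of $(\L+\kappa)w=h$ satisfy, for all $t\geq\tau$,
\begin{equation}
\label{green}
\|w\|_{\H_t}^2\leq C\e^{-2\omega(t-\tau)}\|w\|_{\H_\tau}^2+C\int_\tau^t\e^{-2\omega(t-s)}\|h(s)\|^2\,\d s.
\end{equation}
If $t\geq\tau+1$, the right-hand side also bounds $\int_{t-1}^t(\|w\|_1^2+\|w_t\|^2)\,\d s$.
\end{lemma}

\begin{proof}
Fix $\beta\in(\omega,\alpha/2\eps_*)$, and define $v=w_t+\beta w$ and
$$\mathcal E=\eps\|v\|^2+\|w\|_1^2+\l qw,w\r+(\kappa-\alpha\beta+\eps\beta^2)\|w\|^2.$$
Since $|\l qw,w\r|\leq C\|w\|\|w\|_1$, for $\kappa$ large $\mathcal E$ is equivalent to $\|w\|_{\H_t}^2$, uniformly in $t$.
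Multiplying the equation by $2v$, we find
$$\mathcal E'+2\beta\mathcal E+2(\alpha-2\eps\beta)\|v\|^2
=\eps'\big(\|v\|^2+\beta^2\|w\|^2\big)+\l q_tw,w\r+2\l h,v\r.$$
Here $\eps'\leq0$, $\alpha-2\eps\beta\geq\alpha-2\eps_*\beta>0$, and
$$|\l q_tw,w\r|\leq C\|q_t\|_{L^{3/2}}\mathcal E\leq\big(2(\beta-\omega)+C\|q_t\|_{L^{3/2}}^2\big)\mathcal E.$$
Hence
$$\mathcal E'+2\omega\mathcal E+c\|v\|^2\leq C\|q_t\|_{L^{3/2}}^2\mathcal E+C\|h\|^2.$$
By \eqref{qq} and the Gronwall lemma, the right-hand side of \eqref{green} bounds
$\mathcal E(t)+\int_\tau^t\e^{-2\omega(t-s)}\|v\|^2\,\d s$. Both claims follow.
\end{proof}

The space $\W_1=L^2(-1,0;\HH_1)\cap H^1(-1,0;\HH)$ is compactly embedded in $\W$.
So, for each $\delta>0$, there is an orthogonal projection $\Pi$ of finite rank in $\W$ with
\begin{equation}
\label{Pi}
\|(I-\Pi)v\|_\W\leq\delta\|v\|_{\W_1},\quad\forall v\in\W_1.
\end{equation}

\subsection{Recovering the state}
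Let $\theta_1,\dots,\theta_N$ be the $N$-grid of $(\mu_1,\mu_2)$.

\begin{proposition}
\label{p-obs}
For every $N$ large enough there is $C$ with the following property. Let $t\in\R$, and let $\L w=h$ on $(-\infty,t]$,
with $\|w\|_{\H_s}$ and $\|h(s)\|$ bounded there. Then
$$\|w\|_{\H_t}\leq C\sum_{j=1}^N\Big\|\int_{-\infty}^t\e^{-\theta_j(t-s)}P_Nw(s)\,\d s\Big\|
+C\sup_{s\leq t}\,\e^{-\mu_1(t-s)}\|h(s)\|.$$
\end{proposition}

\begin{proof}
We translate all functions of time, including $\eps$, so that $t=0$, and we call $\varrho$ the supremum in the statement.
Then $[h]_\theta\leq C\varrho$ for $\theta\geq\mu_1$. We apply Lemma~\ref{l-green} to $(\L+\kappa)w=\kappa w+h$ and let
$\tau\to-\infty$. Since $\omega>\mu_2$, we obtain
\begin{equation}
\label{smooth}
\|w\|_{\H_0}+\sup_{i\leq0}\,\e^{\theta i}\|w^{[i]}\|_{\W_1}\leq C([w]_\theta+\varrho),\qquad\theta\in[\mu_1,\mu_2].
\end{equation}
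By Theorem~\ref{KEY} with $\chi=1$, it remains to show that the set of all pairs $(w,\varrho)$ arising in this way,
for all choices of $u,\tilde u$ and $t$, is tame on $(\mu_1,\mu_2)$.
Property (T1) follows from \eqref{smooth} and \eqref{Pi} with $\delta$ small.

To check (T2), take a sequence of pairs as in Definition~\ref{d-tame}, with translated coefficients $(\eps_k,u_k,\tilde u_k)$.
The function $\eps$ has finite limits at $\pm\infty$, so a single transition time suffices for it.
By Proposition~\ref{p-trans}, Lemma~\ref{l-seq} applies to these triples. It gives times $t_k^l$, to which we add $0$, and a finite set $Z_0$.
Each point of $Z_0$ determines a number $\eps_0\geq0$ and, through \eqref{LL}, a potential $q_0\in L^3(\Omega)$.
The operator $A+q_0$ is self-adjoint on $\HH_2$ and has compact resolvent.
Let $\Sigma$ be the countable set of all numbers $-{\rm Re}\,x$, where
$$\eps_0x^2+\alpha x+\lambda=0$$
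for some point of $Z_0$ and some eigenvalue $\lambda$ of $A+q_0$.

For $\theta$ and $i_k$ as in (T2), we have $i_k\to-\infty$. By \eqref{smooth}, the functions
\begin{equation}
\label{Yk}
W_k=\e^{\theta i_k}w_k(i_k+\cdot)/[w_k]_\theta
\end{equation}
are eventually bounded in $H^1(J;\HH)$ on each bounded interval $J$. They solve the equations shifted by $i_k$, with source terms
tending to zero in $L^2(J;\HH)$. Let $W$ be any weak limit point, so that $\|W^{[i]}\|_\W\leq\e^{-\theta i}$ for all $i\in\mathbb Z$.
Along a subsequence, the shifted coefficients, still denoted by $\eps_k$ and $q_k$, satisfy
$$\eps_k\to\eps_0\quad\text{and}\quad\|q_k-q_0\|\to0\quad\text{uniformly on }J.$$
Here we used that $\|f'(u)-f'(\tilde u)\|\leq C\|u-\tilde u\|_{L^3}\leq C\|u-\tilde u\|^{1/2}$ on bounded sets of $\HH_1$.
Also $\eps_k'\to0$ in $L^2(J)$, because $\eps_k'$ is bounded and has a sign.
We test the equation against $\psi(s)v$, with $\psi\in C_c^\infty(\R)$ and $v\in\HH_2\subset L^\infty(\Omega)$, integrate by parts once in time,
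and pass to the limit. If $(A+q_0)v=\lambda v$, we find that $\xi=\l W,v\r$ solves
\begin{equation}
\label{limit}
\eps_0\xi''+\alpha\xi'+\lambda\xi=0\quad\text{on }\R.
\end{equation}
The norms of $\e^{\theta s}\xi(s)$ in $L^2(i-1,i)$ are bounded for $i\in\mathbb Z$, and $\theta\notin\Sigma$.
This forces $\xi=0$. Hence $W=0$, proving (T2).
\end{proof}

\subsection{Steering the solution}
The second estimate is obtained by the duality between observation and control.
Let $\sigma_1,\dots,\sigma_N$ be the $N$-grid of $(\mu,\mu_1)$, and let $\chi(s)=\min\{1,\max\{s,0\}\}$.
For $\tau\in\R$ and $p=(p_1,\dots,p_N)\in(P_N\HH)^N$, we define
\begin{equation}
\label{kick}
h_{\tau,p}(t)=\chi(t-\tau)\sum_{j=1}^N\e^{-\sigma_j(t-\tau)}p_j,\qquad|p|_1=\sum_{j=1}^N\|p_j\|.
\end{equation}

\begin{proposition}
\label{p-con}
For every $N$ large enough there is $C_*$ with the following property. For all $\tau\in\R$ and $z_0\in\H_\tau$ there is $p$ such that
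the solution of $\L w=h_{\tau,p}$ with datum $z_0$ at time $\tau$ satisfies
$$|p|_1+\Big(\int_\tau^\infty\e^{2\mu(t-\tau)}\|w(t)\|^2\,\d t\Big)^{1/2}\leq C_*\|z_0\|_{\H_\tau}.$$
\end{proposition}

\begin{proof}
We translate time so that $\tau=0$. Let $\mathsf R$ and $\mathsf R_\kappa$ map a source $h\in L^2_{\rm loc}([0,\infty);\HH)$ to the solution
with zero data of $\L w=h$ and of $(\L+\kappa)w=h$, respectively. Then
$\mathsf R=\mathsf R_\kappa+\kappa\mathsf R\mathsf R_\kappa$.
For $\varphi\in L^2(0,\infty;\HH)$ with bounded support, put $\zeta=\mathsf R^*\varphi$.
By causality, $\zeta\in L^2(0,\infty;\HH)$ has bounded support. Moreover,
\begin{equation}
\label{adj}
\zeta=\mathsf R_\kappa^*(\varphi+\kappa\zeta),\qquad
\int_0^\infty\l\zeta,\L\psi\r\,\d t=\int_0^\infty\l\varphi,\psi\r\,\d t
\end{equation}
for all $\psi\in C_c^\infty((0,\infty);\HH_2)$. We claim that the pairs
$$\check\zeta(s)=\zeta(-s),\qquad\varrho=\|\e^{-\mu t}\varphi\|_{L^2(0,\infty;\HH)},$$
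for all choices of $u,\tilde u,\tau$ and $\varphi$, form a set which is tame on $(\mu,\mu_1)$.

For $i\geq0$, let $\zeta_i,\varphi_i$ be the restrictions to $(i,i+1)$, identified with elements of $\W$ by translation.
Let $\mathsf R_{il}$ be the block of $\mathsf R_\kappa$ from the $l$th interval to the $i$th.
It vanishes for $i<l$. For $i\geq l$, Lemma~\ref{l-green} bounds its norm from $\W$ to $\W_1$ by $C\e^{-\omega(i-l)}$.
By \eqref{Pi},
$$\|\mathsf R_{il}^*(I-\Pi)\|=\|(I-\Pi)\mathsf R_{il}\|\leq C\delta\e^{-\omega(i-l)}$$
in the operator norm of $\W$. The first identity in \eqref{adj} thus gives
$$\|\zeta_l\|_\W\leq C\sum_{i\geq l}\e^{-\omega(i-l)}\big(\|\varphi_i\|_\W+\|\Pi\zeta_i\|_\W+\delta\|\zeta_i\|_\W\big).$$
We multiply by $\e^{-\theta l}$, take the supremum over $l$ and choose $\delta$ small. Since
$\e^{-\theta i}\|\varphi_i\|_\W\leq C\varrho$, this is (T1), with $\Pi$ composed with the reflection of the unit interval.

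For (T2), we apply Lemma~\ref{l-seq} to the reflected coefficients and define $t_k^l$ and $\Sigma$ as in the previous proof.
The functions \eqref{Yk}, with $w_k=\check\zeta_k$, are bounded in $L^2_{\rm loc}(\R;\HH)$.
This is enough to pass to the limit in the second identity of \eqref{adj}, where no derivative falls on $\zeta$ or on $\eps$.
Taking the reflection into account, we arrive again at \eqref{limit}. So every weak limit vanishes, and the claim holds.

Let $\mathsf M\zeta\in(P_N\HH)^N$ have components $\int_0^\infty\chi(t)\e^{-\sigma_jt}P_N\zeta(t)\,\d t$.
Let $v$ solve $(\L+\kappa)v=0$ with datum $z_0$, so that $\|v(t)\|\leq C\e^{-\omega t}\|z_0\|_{\H_0}$.
Since $\omega>\mu_1$, Theorem~\ref{KEY} yields, for $N$ large,
$$\Big|\int_0^\infty\l\kappa v,\zeta\r\,\d t\Big|\leq C\|z_0\|_{\H_0}[\check\zeta]_{\mu_1}
\leq C\|z_0\|_{\H_0}\big(\varrho+|\mathsf M\zeta|_1\big).$$
Hence the integral is a bounded linear functional of the pair $(\e^{-\mu t}\varphi,\mathsf M\zeta)$.
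By the Hahn--Banach and Riesz theorems, there are $v_1$ and $p$ with
$$\|\e^{\mu t}v_1\|_{L^2(0,\infty;\HH)}+|p|_1\leq C\|z_0\|_{\H_0}$$
such that, for every $\varphi$,
$$\int_0^\infty\l\kappa v,\zeta\r\,\d t=\int_0^\infty\l v_1,\varphi\r\,\d t-\int_0^\infty\l h_{0,p},\zeta\r\,\d t.$$
This means that $v_1=\mathsf R(\kappa v+h_{0,p})$. As $\L v=-\kappa v$, the function $w=v+v_1$ is the required solution.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of the Inertial Form}

\noindent
We can now state and prove our main result.

\begin{theorem}
\label{MAIN}
Let the conditions of Section~\ref{sec-wave} hold, and let $0<\mu<\alpha/2\eps_*$.
The process generated by \eqref{EQ} has an invariant time-dependent attractor and an inertial form of rate $\mu$,
which is autonomous if $\eps$ is constant. For some $N$ and some rates $\sigma_j,\theta_j\in(\mu,\alpha/2\eps_*)$, the form reads
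\begin{equation}
\label{FORM}
m_j'+\theta_jm_j=\Psi(t,m,n),\qquad n_0'+\mu n_0=0,\qquad n_j'+\sigma_jn_j=0,
\end{equation}
where $j=1,\dots,N$, $m_j,n_j\in P_N\HH$ and $n_0\in\R$. A trajectory $\{u,u_t\}$ on the attractor corresponds to
$n=0$ and
\begin{equation}
\label{mj}
m_j(t)=\int_{-\infty}^t\e^{-\theta_j(t-s)}P_Nu(s)\,\d s.
\end{equation}
\end{theorem}

We choose the numbers \eqref{rates}, and then $N$ so large that Propositions~\ref{p-obs} and~\ref{p-con} both hold.
The proof is divided into three steps.

\subsection{The reduced system}
We consider two classes of solutions, both contained in $\T$.
The first consists of the complete bounded solutions of \eqref{EQ}. For these we put $h=0$ and $n=0$.

The second consists of the \emph{forced equilibria}. Given $\phi\in\Eq$, $\tau\in\R$ and $|p|_1\leq1$, this is the function $u$
which equals $\phi$ for $t\leq\tau$ and solves \eqref{FEQ} for $t\geq\tau$, with datum $\{\phi,0\}$ and $h=h_{\tau,p}$.
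Note that $\|h(t)\|\leq\e^{-\mu(t-\tau)}$, and that $\eps u_{tt}+\alpha u_t+E'(u)=h$ on the whole line. Here we put
$$n_0(t)=\e^{-\mu(t-\tau)},\qquad n_j(t)=\e^{-\sigma_j(t-\tau)}p_j.$$

In both cases we define $m$ by \eqref{mj} and set
$$z=\{u,u_t\},\qquad y=(m,n),\qquad r=(P_Nu,\dots,P_Nu,0).$$
Then $y'+\Theta y=r$, where $\Theta$ is the diagonal matrix appearing in \eqref{FORM}.
Let $\mathfrak F$ be the set of these triples, restricted to $[\tau,\infty)$ in the case of forced equilibria.
Conditions \eqref{ext1} and \eqref{ext2} follow from \eqref{R0}.

To verify \eqref{ext3}, take two triples defined at time $t$. We first show that
\begin{equation}
\label{hh}
\sup_{s\leq t}\,\e^{-\mu_1(t-s)}\|h(s)-\tilde h(s)\|\leq C|n(t)-\tilde n(t)|.
\end{equation}
We have $n_j(s)=\e^{\sigma_j(t-s)}n_j(t)$ and $\sigma_j<\mu_1$. So \eqref{hh} is clear if one of the two solutions is in the first class.
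Otherwise, we may assume $\tau\leq\tilde\tau\leq t$ and write
$$h(s)-\tilde h(s)=\chi(s-\tilde\tau)\sum_{j=1}^N\big(n_j(s)-\tilde n_j(s)\big)
+\big(\chi(s-\tau)-\chi(s-\tilde\tau)\big)\sum_{j=1}^Nn_j(s).$$
The first term obeys the desired bound. The contribution of the second is at most
$$(\tilde\tau-\tau)\sum_{j=1}^N\|n_j(t)\|\leq(\tilde\tau-\tau)n_0(t)\leq\frac1\mu\big(\tilde n_0(t)-n_0(t)\big),$$
and \eqref{hh} is proved. The difference $w=u-\tilde u$ solves $\L w=h-\tilde h$ on $(-\infty,t]$. Proposition~\ref{p-obs} gives
$$\|z(t)-\tilde z(t)\|_{\H_t}\leq C|m(t)-\tilde m(t)|+C|n(t)-\tilde n(t)|,$$
which implies \eqref{ext3}.

We apply Lemma~\ref{l-ext} with $E_0=\{(v,\dots,v,0):v\in P_N\HH\}$. We obtain a Lipschitz model of the form \eqref{FORM} such that,
for every triple in $\mathfrak F$, the curve $y$ solves \eqref{FORM} and $z(t)=\Phi_t(y(t))$.
If $\eps$ is constant, $\mathfrak F$ is translation invariant and the model is autonomous.

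\subsection{Exponential tracking}
Let $z=\{u,u_t\}$ solve \eqref{EQ} with $z(\tau_0)\in\BB_{\tau_0}(R)$. By Lemma~\ref{l-lyap}, there are
$\tau\in[\tau_0,\tau_0+\Q(R)]$ and $\phi\in\Eq$ such that
$$z_0=\{\phi,0\}-z(\tau)\quad\text{satisfies}\quad\|z_0\|_{\H_\tau}\leq\min\{1,1/C_*\}.$$
In particular, the restriction of $u$ to $[\tau,\infty)$ defines an element of $\T$.

Let $\mathcal K$ be the compact convex set $\{|p|_1\leq1\}$. For $p\in\mathcal K$, let $u_p$ be the forced equilibrium with
parameters $\phi,\tau,p$, and let $\L_p$ be the operator \eqref{LL} associated with $u_p$ and $u$.
For $p,\bar p\in\mathcal K$, let $w_{p,\bar p}$ solve $\L_pw=h_{\tau,\bar p}$ with datum $z_0$ at time $\tau$. We define
$$\Gamma(p)=\Big\{\bar p\in\mathcal K:\ \int_\tau^\infty\e^{2\mu(t-\tau)}\|w_{p,\bar p}(t)\|^2\,\d t\leq1\Big\}.$$
This set is nonempty by Proposition~\ref{p-con}. It is convex, since $w_{p,\bar p}$ is affine in $\bar p$.
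For every $T>\tau$, the solution $u_p$ depends continuously on $p$ in $C([\tau,T];\HH_1)$, and so does the potential of $\L_p$ in
$C([\tau,T];L^3(\Omega))$. Hence $w_{p,\bar p}$ depends continuously on $(p,\bar p)$ in $C([\tau,T];\HH)$.
By Fatou's lemma, $\Gamma$ has closed graph. Kakutani's fixed point theorem then provides $p\in\Gamma(p)$.

For this $p$, uniqueness for the linear equation gives $w_{p,p}=u_p-u$ on $[\tau,\infty)$. We apply \eqref{green} with source
$\kappa w_{p,p}+h_{\tau,p}$. Since $\omega>\mu$, we get
\begin{equation}
\label{track}
\|u_p-u\|_{\H_t}\leq C\e^{-\mu(t-\tau)},\quad\forall t\geq\tau.
\end{equation}
For $t\geq\tau$, the state of $u_p$ equals $\Phi_t(y(t))$, where $y$ solves \eqref{FORM} and $|y(\tau)|\leq C$.
We continue $y$ backward to $\tau_0$ as a solution of \eqref{FORM}. As $\tau-\tau_0\leq\Q(R)$, we have $|y(\tau_0)|\leq\Q(R)$.
On $[\tau_0,\tau]$, both $z(t)$ and $\Phi_t(y(t))$ are bounded by $\Q(R)$. Together with \eqref{track}, this proves (ii) of Definition~\ref{d-IF}.

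\subsection{The dynamics on the attractor}
Since $\Psi$ is bounded, \eqref{FORM} has a closed absorbing ball $B$, with entering times uniform in the initial time.
By (ii), the uniformly bounded family of compact sets $\Phi_t(B)$ is pullback attracting.
Hence the time-dependent attractor exists, is invariant, and is given by \eqref{kernel}.

By backward uniqueness, each point of $A_t$ lies on exactly one complete bounded trajectory.
So \eqref{mj} defines a map $z(t)\mapsto(m(t),0)$ on $A_t$. This map is continuous, by backward continuous dependence on bounded intervals
and by \eqref{R0}. Its range $Y_t$ is compact and bounded uniformly in $t$, and its inverse is the restriction of $\Phi_t$ to $Y_t$.
The curves $(m,0)$ solve \eqref{FORM}, whose solutions are unique. Therefore $V(t,\tau)Y_\tau=Y_t$, and the two dynamics are conjugate.
This proves (i) and completes the proof of Theorem~\ref{MAIN}.\qed

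\medskip
As a consequence, every solution can be reconstructed from $N^2$ running averages, up to an exponentially small error.

\begin{corollary}
Let $z=\{u,u_t\}$ solve \eqref{EQ} with $z(\tau_0)\in\BB_{\tau_0}(R)$, and set
$\bar m_j(t)=\int_{\tau_0}^t\e^{-\theta_j(t-s)}P_Nu(s)\,\d s$. Then
$$\|z(t)-\Phi_t(\bar m(t),0)\|_{\H_t}\leq\Q(R)\e^{-\mu(t-\tau_0)},\quad\forall t\geq\tau_0.$$
\end{corollary}

\begin{proof}
Let $\tau$ and $y=(m,n)$ be as in the proof of the tracking property. It is enough to consider $t\geq\tau$.
Since $\theta_j,\sigma_j>\mu$, we infer from \eqref{track} that $|m(t)-\bar m(t)|+|n(t)|\leq\Q(R)\e^{-\mu(t-\tau)}$.
We conclude by \eqref{track} and the Lipschitz continuity of $\Phi_t$.
\end{proof}

\begin{remark}
The threshold $\alpha/2\eps_*$ cannot be raised in general. Let $\eps$ be constant, $f=0$ and $g=0$.
Then $U(t,0)\BB_0(1)$ contains a ball of radius $c\,\e^{-\alpha t/2\eps}$ of the infinite-dimensional space spanned by the high modes.
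Property (ii) places this set within $C\e^{-\mu t}$ of a compact set, which forces $\mu\leq\alpha/2\eps$.
\end{remark}

\begin{remark}
Let $\Omega\subset\R^3$, let $\eps$ be constant, and let $f$ be a polynomial of degree five with positive leading coefficient and $f(0)=0$.
By \cite{KSZ}, the Shatah--Struwe solutions have a global attractor, which is bounded in $\HH_2\times\HH_1$.
Fix $s_0>0$ with $f(s)s\geq0$ for $|s|\geq s_0$. We modify $f$ outside a large interval, preserving this sign condition, so that
\eqref{fcond} holds. By the maximum principle, the equilibria of the modified equation satisfy $|\phi|\leq s_0+A^{-1}|g|$.
Thus, if the interval is large enough, (A) holds and the original attractor is a compact invariant subset of the new one.
Property (i) of Definition~\ref{d-IF} therefore holds for the quintic equation as well.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
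\end{document}
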